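\documentclass{article}

\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{assumptionA}{Assumption A$_\beta$}
\newtheorem*{assumptionB}{Assumption B$_\beta$}
\newtheorem*{assumptionC}{Assumption C}

\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\Var}{Var}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
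\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Optimal Rate of Convergence for\\ Approximate Bayesian Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Approximate Bayesian Computation (ABC) samples from an approximate
  posterior by keeping the parameters whose simulated summary
  statistics fall within distance~$\delta$ of the observed ones.
  Barber, Voss and Webster proved that the bias is of order~$\delta^2$
  and that, for $q$ summary statistics, the best choice of~$\delta$
  gives a mean squared error of order $\cost^{-4/(q+4)}$.

  We improve this rate by changing the acceptance rule.  The new rule
  simulates again at the few parameters which pass a first test, and
  it still returns independent, unweighted samples.  If the likelihood
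  has three derivatives in the data, in an integrated sense, the mean
  squared error becomes $\CO(\cost^{-6/(q+6)})$ for almost every
  observation.  With $\beta$ derivatives and a weak moment condition
  the exponent is $-2\beta/(q+2\beta)$, and one sample with total
  variation error~$\eps$ costs $\CO(\eps^{-q/\beta})$ simulations
  instead of $\eps^{-q/2}$.  Both exponents are optimal among all
  sequential methods.  For uniformly analytic likelihoods one sample
  costs $\CO(\log^{q+1}(1/\eps))$ simulations.  No regularity in the
  parameter is needed.  Finally, we show that a method which returns a
  probability distribution and never simulates twice at the same
  parameter cannot beat $\cost^{-4/(q+4)}$ in the worst case, even for
  likelihoods which are quadratic in the data.
\end{abstract}

\noindent
\textbf{keywords:} Approximate Bayesian Computation, rejection
sampling, bias reduction, rate of convergence, lower bounds

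\medskip\noindent
\textbf{MSC2020 classes:} 62F15, 62G20, 65C05


\section{Introduction}

Approximate Bayesian Computation (ABC) is used for Bayesian inference
in models which can be simulated but whose likelihood cannot be
evaluated.  The method goes back to work in population genetics
\citep{Tav97} and is reviewed in \citet{Mar12}.  In its basic form one
draws a parameter $\theta\in\R^p$ from the prior, simulates a summary
statistic $S\in\R^q$, and keeps~$\theta$ if $S$ is within
distance~$\delta$ of the observed value~$s^*$.  The output is a sample
from a probability distribution which does not depend on the questions
one later asks about the posterior.

The cost of this procedure was determined by \citet{BVW15}.  Assuming
three derivatives with respect to~$s$, they showed that the average of
a test function $h$ over $n$ ABC samples has bias of order~$\delta^2$
and cost of order $n\delta^{-q}$.  Their main theorem states that
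\begin{equation}\label{eq:BVW}
  \MSE \asymp \cost^{-4/(q+4)}
\end{equation}
when $\delta$ is proportional to $n^{-1/4}$, and that no other
sequence of tolerances does better.  Related rates appear in
\citet{Blum10}, \citet{FP12} and \citet{Biau15}; see also the thesis of
\citet{Web16}.

Many refinements of ABC have been studied.  Smooth acceptance kernels
are non-negative, so their second moments cannot vanish and the bias
stays of order~$\delta^2$.  Regression adjustment in general changes
only the constant in this term \citep{Blum10}.  Markov chain and
sequential versions \citep{Marj03,Sis07} target the same approximate
posterior, and optimised proposals \citep{FP12,FB21} act on the
variance.  Averaging a fixed number of simulations per parameter does
not help the rejection sampler \citep{Bornn17}.  The large-data theory
\citep{Fra18,LF18,Ng26} concerns a different limit.  Faster rates
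than~\eqref{eq:BVW} are available if signed weights are allowed.
Multilevel estimators \citep{War18} use such weights, and it is
classical that higher-order kernels or local polynomials estimate a
single $\beta$-smooth conditional expectation with squared error of
order $\cost^{-2\beta/(q+2\beta)}$, which is optimal for independent
pairs $(\theta,S)$ \citep{Stone80}.  These estimates, however, come
from a signed measure and provide no posterior samples.  For methods
which return a probability distribution, and without assumptions on
how the model depends on~$\theta$, the rate~\eqref{eq:BVW} is the best
one known to us.

In this article we show that a rejection sampler can do better.  The
simplest version of our rule is the following.
\begin{quote}
  Draw $\theta$ from the prior and simulate~$S$.  Reject if
  $\|S-s^*\|>\delta/\sqrt2$.  Otherwise continue to simulate with the
  same~$\theta$ until a value falls within distance~$\delta$ of~$s^*$,
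  and accept if this value is also within distance $\delta/\sqrt2$.
\end{quote}
On average this uses at most two simulations per proposal.
Corollary~\ref{c:three} shows that it achieves
\begin{equation*}
  \MSE = \CO\bigl(\cost^{-6/(q+6)}\bigr)
\end{equation*}
for almost every~$s^*$.  The hypothesis is the differentiability
assumption of \citet{BVW15}, strengthened in one respect: we require it
for all test functions dominated by $1+|h|$, rather than for $1$
and~$h$ alone.

The rule is the case $M=2$ of a family of samplers of order~$M$.  Our
main result, theorem~\ref{t:rate}, shows that for smoothness~$\beta$,
under a weak moment condition, they achieve
\begin{equation*}
  \MSE = \CO\bigl(\cost^{-2\beta/(q+2\beta)}\bigr),
\end{equation*}
and that each sample is within $\CO(\delta^\beta)$ of the posterior in
total variation while still costing $\CO(\delta^{-q})$.  For analytic
likelihoods the Monte Carlo rate is recovered up to a logarithmic
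factor (theorem~\ref{t:analytic}).  Theorem~\ref{t:optimal} extends the
optimality statement of \citet{BVW15} from all sequences of tolerances
to all sequential methods.  Theorem~\ref{t:barrier} shows that repeated
simulation is necessary: without it, no method which returns a
probability distribution improves on~\eqref{eq:BVW} in the worst case.

The construction combines two existing ideas.  Cancelling bias by
products of powers of non-negative estimates is the geometric
extrapolation of \citet{TS80}.  Obtaining a ratio of unknown
probabilities by simulating until a ball is hit is the device behind
the one-hit kernel of \citet{Lee12} and \citet{LL14}, where the target
is the usual ABC posterior; it is a simple relative of the Bernoulli
factories of \citet{KO94}.  We choose the radii so that an
extrapolation of any order becomes a product of such ratios.  The lower
bounds adapt the two-point method \citep[chapter~2]{Tsy09}, which was
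used for adaptive designs by \citet{CWN05}, the multiscale
perturbations of \citet{AGK00}, and mixtures over random signs as in
\citet{Pan08}.

Section~\ref{S:ABC} describes the algorithm.  Section~\ref{S:results}
states the results and then proves them.  Section~\ref{S:fixed} treats
a fixed computational budget, section~\ref{S:example} works out an
example, and section~\ref{S:discussion} discusses tuning and
limitations.


\section{Approximate Bayesian Computation of Higher Order}
\label{S:ABC}

We work in the following setting.
\begin{itemize}
\item The parameter $\theta\in\R^p$ has a prior distribution $\mu$
  with a density.  We write $\nu(g)=\int g\,d\nu$ for any
  measure~$\nu$.
\item Called with a parameter value~$t$, the simulator returns an
  independent copy of $S\in\R^q$ with density $L_t(s)$, jointly
  measurable in $t$ and~$s$.  The \emph{cost} of a computation is the
  number of such calls.
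\item We put $\varphi_g(s)=\int g(t)L_t(s)\,\mu(dt)$, so that
  $f_S=\varphi_1$ is the marginal density of~$S$.  The posterior is
  $\mu_*(dt)=L_t(s^*)\,\mu(dt)/f_S(s^*)$.
\item A test function $h$ with $\mu(h^2)<\infty$ is given, and we wish
  to estimate $y=\mu_*(h)$.
\end{itemize}
If $S$ is sufficient, $\mu_*$ is the posterior given the full data.
Sufficiency plays no other role below.  We use the Euclidean norm;
other inner product norms reduce to it by a linear change of~$S$.

For an order $M\in\N$ and a tolerance $\delta>0$ let
$l_j=\lceil (M-j)/2\rceil$ and define the radii
\begin{equation*}
  a_j=\delta\sin\frac{(2l_j-1)\pi}{2M}\quad(0\le j<M),
  \qquad
  b_j=\delta\sin\frac{l_j\pi}{M}\quad(1\le j<M).
\end{equation*}
For $j\ge1$ we have $l_j\le M/2$ and hence $a_j<b_j$.

\begin{algorithm}\label{alg:ABC}
  Given $s^*$, $M$, $\delta$ and a cap $T\in\N\cup\{\infty\}$, make
  independent proposals as follows until $n$ have been accepted.  A
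  rejection ends the current proposal at once.
  \begin{enumerate}
  \item Draw $\theta$ from $\mu$ and simulate $S$ given $\theta$.
    Reject if $\|S-s^*\|>a_0$.
  \item For $j=1,\dots,M-1$: simulate new values of $S$ given the
    same~$\theta$, at most $T$ times, until one satisfies
    $\|S-s^*\|\le b_j$.  Reject unless such a value is found and it
    satisfies $\|S-s^*\|\le a_j$.
  \item Accept $\theta$.
  \end{enumerate}
\end{algorithm}

For $M=1$ this is basic ABC, and for $M=2$, $T=\infty$ it is the rule
from the introduction.  Let $P_t(r)$ be the probability that
$\|S-s^*\|\le r$ given $\theta=t$.  The value $t$ is accepted with
probability
\begin{equation}\label{eq:alpha}
  \alpha(t)=P_t(a_0)\prod_{j=1}^{M-1}\frac{P_t(a_j)}{P_t(b_j)}
     \Bigl(1-\bigl(1-P_t(b_j)\bigr)^T\Bigr),
\end{equation}
where $0/0=0$.  The accepted values $\theta_1,\dots,\theta_n$ are
therefore independent with distribution
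$\mu_\delta(dt)=\alpha(t)\,\mu(dt)/\mu(\alpha)$, and we estimate $y$ by
their plain average
\begin{equation*}
  Y_n=\frac1n\sum_{i=1}^n h(\theta_i).
\end{equation*}
We will compare algorithm~\ref{alg:ABC} with every other way of using
the simulator as a black box.

\begin{definition}\label{def:method}
  A \emph{sequential method} knows $\mu$, $h$ and $s^*$ and has its own
  source of randomness~$\xi$.  In step~$i$ it chooses $t_i$ as a
  measurable function of $(\xi,S_1,\dots,S_{i-1})$ and receives $S_i$
  with conditional density $L_{t_i}$.  It halts at an almost surely
  finite stopping time~$\tau$, which is its cost.  Its output is a
  measurable function of the \emph{record} $(\xi,S_1,\dots,S_\tau)$.
\end{definition}


\section{Results}
\label{S:results}

We first state the upper bounds and the lower bounds, and then give the
proofs.

\begin{notation}
  We write $a\asymp b$ if $a/b$ is bounded above and away from zero,
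  $\dTV(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$, and $\omega$ for the volume
  of the unit ball in~$\R^q$.  We put $w=1+|h|$ and let $\CE$ be the
  Banach space $L^1(w\,d\mu)$, with norm $\|g\|_w=\mu(|g|w)$.  The
  function $t\mapsto L_t(s)$ is denoted by~$L(s)$.
\end{notation}

Throughout, $\beta>2$ is a real number and $J$ is the largest integer
with $2J<\beta$.  Our first assumption is smoothness in the data, on
average over the parameter.

\begin{assumptionA}
  On an open set $U\subseteq\R^q$, the map $s\mapsto L(s)$ takes values
  in~$\CE$ and has continuous derivatives up to order
  $k=\lceil\beta\rceil-1$.  Those of order~$k$ are locally H\"older
  continuous with exponent $\beta-k\in(0,1]$.
\end{assumptionA}

The second assumption limits the contribution of parameters at which
the likelihood is much smaller than its derivatives.  Let $\Delta$ be
the Laplace operator in~$s$.

\begin{assumptionB}
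  At the point $s^*\in U$, the functions $V_j=|\Delta^jL(s^*)|$ satisfy
  \begin{equation*}
    \bigl\|V_j\,1_{\{L(s^*)\le r^{2j}V_j\}}\bigr\|_w\le K r^{\beta-2j}
  \end{equation*}
  for some $K<\infty$, all $r>0$ and $j=1,\dots,J$.
\end{assumptionB}

Only small $r$ matter here, since the left-hand side is at most
$\|V_j\|_w$.  By Markov's inequality, B$_\beta$ holds if
$L_t(s^*)>0$ for $\mu$-almost all~$t$ and the functions
$w\,(V_j/L(s^*))^{\beta/(2j)}$ have finite posterior means.  For three
derivatives, the case studied by \citet{BVW15}, no condition of this
kind has to be imposed.

\begin{prop}\label{p:three}
  Let $U\subseteq\R^q$ be open.
  \begin{enumerate}
  \item If $\varphi_g$ is finite and three times continuously
    differentiable on $U$ for every measurable $g$ with $|g|\le w$, then
    A$_3$ holds.
  \item If A$_3$ holds, then B$_3$ holds at Lebesgue-almost every
    $s^*\in U$.
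  \end{enumerate}
\end{prop}

The value $3$ in the second statement cannot be increased.  For $p=q=1$,
a normal prior, bounded $h$ and $L_t(s)\propto(s-t)^2e^{-(s-t)^2/2}$,
the norm in B$_\beta$ for $j=1$ is of exact order~$r$ at every~$s^*$.

\begin{theorem}\label{t:rate}
  Assume A$_\beta$, and run algorithm~\ref{alg:ABC} with a fixed order
  $M>\beta/2$ and with $T=\lceil\delta^{-q-\beta}\rceil$.  For $M=2$ one
  may also take $T=\infty$.  Then the following statements hold for
  $f_S$-almost all $s^*\in U$ at which B$_\beta$ is satisfied.
  \begin{enumerate}
  \item As $\delta\downarrow0$, uniformly in $n$,
    \begin{equation*}
      \dTV(\mu_\delta,\mu_*)=\CO(\delta^\beta),\qquad
      \bias(Y_n)=\CO(\delta^\beta),\qquad
      \E\bigl(\cost(Y_n)\bigr)\asymp n\delta^{-q}.
    \end{equation*}
    In particular, one sample with total variation error at most $\eps$
    has expected cost $\CO(\eps^{-q/\beta})$.
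  \item If $\delta=\delta_n\asymp n^{-1/(2\beta)}$ then, as
    $n\to\infty$,
    \begin{equation*}
      \MSE(Y_n)
      =\CO\Bigl(\E\bigl(\cost(Y_n)\bigr)^{-2\beta/(q+2\beta)}\Bigr).
    \end{equation*}
  \end{enumerate}
\end{theorem}

Combining the theorem with proposition~\ref{p:three} gives the
improvement of~\eqref{eq:BVW} announced in the introduction.

\begin{corollary}\label{c:three}
  Suppose that $\varphi_g\in C^3(U)$ whenever $|g|\le1+|h|$.  Let
  $M=2$, $T=\infty$ and $\delta_n\asymp n^{-1/6}$.  Then
  $\MSE(Y_n)=\CO\bigl(\E(\cost(Y_n))^{-6/(q+6)}\bigr)$ for $f_S$-almost
  all $s^*\in U$.
\end{corollary}

For analytic likelihoods we keep the tolerance fixed and increase the
order instead.

\begin{assumptionC}
  There is a $\rho>0$ such that, for $\mu$-almost all $t$, we have
  $L_t(s^*)>0$ and $L_t$ extends from the real ball $\|s-s^*\|<\rho$ to
  a holomorphic function on the complex ball $\|z-s^*\|<\rho$ with
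  $|L_t(z)/L_t(s^*)-1|\le1/2$.
\end{assumptionC}

This holds, for example, if the prior has compact support and the
likelihood is positive and jointly real analytic near
$\{s^*\}\times\operatorname{supp}\mu$.

\begin{theorem}\label{t:analytic}
  Assume C, and let $\delta=\rho/2$ and $T=\infty$.  Then, for all
  $M,n\in\N$,
  \begin{equation*}
    \Bigl|\log\frac{d\mu_\delta}{d\mu_*}\Bigr|\le 6M4^{-M}
    \qquad\text{and}\qquad
    \E\bigl(\cost(Y_n)\bigr)\le C\,nM^{q+1},
  \end{equation*}
  where $C$ depends only on $q$, $\rho$ and $f_S(s^*)$.  In particular,
  one sample with total variation error at most $\eps$ has expected cost
  $\CO(\log^{q+1}(1/\eps))$.  For $M=\lceil\log n\rceil$ we have
  $\MSE(Y_n)=\CO\bigl(N^{-1}\log^{q+1}N\bigr)$, where
  $N=\E(\cost(Y_n))$.
\end{theorem}

For the lower bounds we let the data consist of $S$ alone, so that $S$
is sufficient, and consider likelihoods on the cube $Q=(0,1)^q$ of the
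form
\begin{equation}\label{eq:model}
  L_t(s)=1+\psi(t)u(s),\qquad
  |\psi|\le1,\quad |u|\le\tfrac12,\quad \int_Qu(s)\,ds=0.
\end{equation}
We call the case $u=0$ the \emph{uniform model}.  Let $\CM_\beta$ be the
class of models~\eqref{eq:model} with $\mu(\psi)=0$ and
$\|u\|_{C^\beta}\le1/2$.  Here $C^\beta$ is the usual H\"older space,
or the space of functions with $\beta$ bounded continuous derivatives if
$\beta$ is an integer.  These models satisfy A$_\beta$ on~$Q$ and
B$_\beta$ at every point.  The proof of theorem~\ref{t:rate} shows that
its bounds hold uniformly over $\CM_\beta$ for each $s^*\in Q$.

\begin{theorem}\label{t:optimal}
  Assume that $h$ is not $\mu$-almost surely constant.  For every
  $s^*\in Q$ there is a $c>0$ such that the following hold for all large
  $N$ and all small~$\eps$.
  \begin{enumerate}
  \item Every sequential method for estimating $y$ with expected cost at
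    most $N$ on $\CM_\beta$ has $\MSE\ge cN^{-2\beta/(q+2\beta)}$ for
    some model in~$\CM_\beta$.
  \item Every sequential method which, for each model in $\CM_\beta$,
    outputs one sample whose law is within $\eps$ of $\mu_*$ in total
    variation has expected cost at least $c\eps^{-q/\beta}$ in the
    uniform model.
  \end{enumerate}
  The first exponent is also optimal for a fixed model and almost all
  observations:
  \begin{enumerate}
  \setcounter{enumi}{2}
  \item Let $0<\eta_N\to0$.  For each $N\in\N$ and $s^*\in Q$ let a
    sequential method with expected cost at most $N$ on $\CM_\beta$ be
    given, measurably in~$s^*$, and call its mean squared error
    $\MSE_N(s^*)$.  Then there is one model in $\CM_\beta$ for which
    \begin{equation*}
      \limsup_{N\to\infty}
        \frac{\MSE_N(s^*)}{\eta_N N^{-2\beta/(q+2\beta)}}=\infty
      \qquad\text{for almost all $s^*\in Q$.}
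    \end{equation*}
  \end{enumerate}
\end{theorem}

Our last result identifies a large class of methods for which the
exponent in~\eqref{eq:BVW} is the limit.  Fix $s^*\in Q$ and put
$v=\int_Q\|s-s^*\|^2\,ds$.  For a measurable function
$\sigma\colon\R^p\to\{-1,1\}$ consider the model
\begin{equation}\label{eq:quadratic}
  L_t(s)=1+\sigma(t)u(s),\qquad u(s)=\frac{\|s-s^*\|^2-v}{2q}.
\end{equation}

\begin{theorem}\label{t:barrier}
  There is a $c>0$ with the following property.  Consider a sequential
  method which does not use $h$ and which outputs a probability
  measure~$\hat\mu$.  Suppose that, in the uniform model, it has expected
  cost at most $N\ge1$ and $t_1,\dots,t_\tau$ are almost surely
  distinct.  Then each of the inequalities
  \begin{equation*}
    \E\Bigl(\bigl(\hat\mu(\sigma)-\mu_*(\sigma)\bigr)^2\Bigr)
      \ge cN^{-4/(q+4)},
    \qquad
    \dTV\bigl(\E(\hat\mu),\mu_*\bigr)\ge cN^{-2/q}
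  \end{equation*}
  holds for some model of the form~\eqref{eq:quadratic}.
\end{theorem}

The measure $\E(\hat\mu)$ is the law of one draw from~$\hat\mu$.
Theorem~\ref{t:barrier} covers kernel and nearest neighbour ABC,
regression adjustment, and any conditional density estimator trained on
draws from the prior.  It also covers Markov chain and sequential
schemes which use continuous proposals and one simulation per proposal.
On the models~\eqref{eq:quadratic} all of these need at least of order
$\eps^{-q/2}$ simulations, in the worst case, for one sample of
accuracy~$\eps$.  The same models satisfy assumption~C with
$\rho=\operatorname{dist}(s^*,\partial Q)$ and $f_S(s^*)\ge1/2$, so
algorithm~\ref{alg:ABC} needs only $\CO(\log^{q+1}(1/\eps))$
simulations, uniformly in~$\sigma$.

\bigskip

We now turn to the proofs, beginning with proposition~\ref{p:three}.
Its first part is the standard passage from weak to strong
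differentiability.

\begin{proof}[Proof of proposition~\ref{p:three}]
  We claim that a map $F\colon U\to\CE$ is $C^k$, with locally Lipschitz
  derivatives of order~$k$, whenever $\ell\circ F\in C^{k+1}(U)$ for all
  continuous linear functionals~$\ell$.  For $k=0$, the quotients
  $(F(s)-F(s'))/\|s-s'\|$ over a closed ball in $U$ are weakly bounded,
  and hence bounded by the uniform boundedness principle.  For $k\ge1$
  let $D_x=(F(s+xe_i)-F(s))/x$ for small $x\ne0$.  The function
  $\ell(D_x)=\int_0^1\partial_i(\ell\circ F)(s+\lambda xe_i)\,d\lambda$
  is Lipschitz in~$x$, so the same principle shows that $D_x$ is
  Lipschitz in~$x$.  Hence $\partial_iF=\lim_{x\to0}D_x$ exists in norm.
  It satisfies the hypothesis with $k-1$, and the claim follows by
  induction.  Every $\ell$ is a multiple of a functional
  $f\mapsto\mu(gf)$ with $|g|\le w$, so the case $k=2$ gives the first
  statement.

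  For the second statement we have $J=1$.  Put
  \begin{equation*}
    \Psi_i(s,r)=\bigl\|\partial_i^2L(s)\,
       1_{\{L(s)\le r^2|\partial_i^2L(s)|\}}\bigr\|_w .
  \end{equation*}
  Since $|\Delta L|\le q\max_i|\partial_i^2L|$, the norm in B$_3$ is at
  most $q\sum_i\Psi_i(s^*,\sqrt q\,r)$.  We must therefore show that
  $\Psi_i(s,r)=\CO(r)$ for almost all~$s$.  The function $\Psi_i$ is
  monotone in~$r$.  It is measurable in~$s$, because continuous
  $\CE$-valued maps have jointly measurable versions.  By Fubini's
  theorem it suffices to work on a compact segment in $U$ parallel to
  the $i$th axis.  We identify the segment with an interval
  $I=[x_0,x_1]$ and write $F$, $G$ and $\Psi$ for the restrictions of
  $L$, $\partial_i^2L$ and~$\Psi_i$.  Then $F''=G$, and
  $G\colon I\to\CE$ is Lipschitz, with constant $H$, say.

  We first choose good versions of $F$ and $G$.  The sum of the absolute
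  increments of $G_t$ over the $m$th dyadic partition of $I$ increases
  with $m$ and has norm at most $H|I|$.  By monotone convergence, $G_t$
  has bounded variation on the dyadic points for almost all~$t$.  We
  redefine $G_t(x)$ for $x<x_1$ as the limit from the right along dyadic
  points.  As $G$ is continuous in~$\CE$, this gives a jointly
  measurable version of~$G$.  Its variation $\CV_t(I)$ is bounded by a
  function of $t$ with norm at most $H|I|$.  By Taylor's formula,
  \begin{equation*}
    F_t(x)=F_t(x_0)+F_t'(x_0)(x-x_0)+\int_{x_0}^x(x-z)G_t(z)\,dz
  \end{equation*}
  defines a version of $F$.  For almost all $t$ it is $C^1$ and
  non-negative at all rational points, hence on all of~$I$.

  Fix such a $t$.  For an interval $I'\subseteq I$ let $\CV_t(I')$ be
  the variation of $G_t$ on~$I'$ and put
  \begin{equation*}
    \nu_t(I')=\CV_t(I')+\sum_{z\in I':\,F_t'(z)=0}|G_t(z)| .
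  \end{equation*}
  If $z<z'$ are zeros of $F_t'$, then $G_t$ has integral zero over
  $[z,z']$, so $|G_t(z)|\le\CV_t([z,z'])$.  Applying this to consecutive
  members of any finite set of zeros gives
  \begin{equation}\label{eq:nu}
    \nu_t(I)\le2\CV_t(I)+\sup_I|G_t|\le3\CV_t(I)+|G_t(x_0)|.
  \end{equation}
  Next we show that, if $I'=[x-3r,x+3r]\subseteq I$, then
  \begin{equation}\label{eq:sublevel}
    |G_t(x)|\,1_{\{F_t(x)\le r^2|G_t(x)|\}}\le2\nu_t(I').
  \end{equation}
  Let $g=|G_t(x)|$.  We may assume $g>0$, $F_t(x)\le r^2g$ and
  $\CV_t(I')<g/2$.  Then $G_t$ has constant sign and modulus at least
  $g/2$ on~$I'$.  If the sign were negative we would get
  $F_t(x-3r)+F_t(x+3r)\le2r^2g-\frac92r^2g<0$, so it is positive.  If
  $F_t'$ had no zero in~$I'$, then integrating twice from the endpoint
  at which $F_t$ is smallest would give $F_t(x)\ge\frac94r^2g$, which is
  false.  Hence $F_t'$ has a zero $z\in I'$, and $|G_t(z)|\ge g/2$
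  proves~\eqref{eq:sublevel}.

  Summing~\eqref{eq:sublevel} over disjoint intervals
  $[z_m-3r_m,z_m+3r_m]\subseteq I$, using~\eqref{eq:nu} and integrating
  over~$t$, we find
  \begin{equation*}
    \sum_m\Psi(z_m,r_m)\le K_0:=6H|I|+2\|G(x_0)\|_w .
  \end{equation*}
  Let $\lambda>0$.  Each interior point $x$ with
  $\limsup_{r\downarrow0}\Psi(x,r)/r=\infty$ is the centre of an
  interval $[x-3r,x+3r]\subseteq I$ with $\Psi(x,r)>\lambda r$.  By
  Vitali's covering lemma there is a countable disjoint family of these
  intervals whose fivefold enlargements cover all such points.  The set
  of such points thus has outer measure at most
  $30\sum_mr_m\le30K_0/\lambda$.  Letting $\lambda\to\infty$ finishes
  the proof.
\end{proof}

The upper bounds rest on the following property of the radii.  Let
$\bar L_t(r)=P_t(r)/(\omega r^q)$ be the average of $L_t$ over the ball
of radius $r$ around~$s^*$, and put
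\begin{equation*}
  r_k=\delta\sin\frac{k\pi}{2M}\quad(1\le k\le2M-1),
  \qquad \kappa=\omega\,(\delta/M)^q .
\end{equation*}

\begin{lemma}\label{l:radii}
  We have
  \begin{equation}\label{eq:radii}
    \sum_{k=1}^{2M-1}(-1)^{k+1}r_k^{2l}=0\quad(1\le l<M),
    \qquad
    a_0\prod_{j=1}^{M-1}\frac{a_j}{b_j}=\frac\delta M .
  \end{equation}
  If $L_t(s^*)$ and all $\bar L_t(r_k)$ are positive, then the acceptance
  probability for $T=\infty$ is
  \begin{equation}\label{eq:Theta}
    \alpha_\infty(t)=\kappa L_t(s^*)\,e^{\Theta(t)},\qquad
    \Theta(t)=\sum_{k=1}^{2M-1}(-1)^{k+1}
       \log\frac{\bar L_t(r_k)}{L_t(s^*)} .
  \end{equation}
\end{lemma}

\begin{proof}
  The function $\sin^{2l}x$ vanishes at $0$ and is a linear combination
  of the functions $e^{2imx}$ with $|m|\le l$.  For $|m|<M$ we have
  $\sum_{k=0}^{2M-1}e^{i\pi k(m+M)/M}=0$, which gives the first
  identity.  Since $r_k=r_{2M-k}$, the $a_j$ are the $r_k$ with odd $k$
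  and the $b_j$ are the $r_k$ with even~$k$, counted with multiplicity.
  The classical formula $\prod_{k=1}^{m-1}\sin(k\pi/m)=m2^{1-m}$, used
  for $m=2M$ and $m=M$, shows that the product in~\eqref{eq:radii}
  equals $\delta\cdot2M2^{1-2M}/(M2^{1-M})^2=\delta/M$.  Substituting
  $P_t(r)=\omega r^q\bar L_t(r)$ into~\eqref{eq:alpha} now
  gives~\eqref{eq:Theta}.
\end{proof}

The next lemma is the main step towards theorem~\ref{t:rate}.  The
logarithms in~\eqref{eq:Theta} can be expanded only for those $t$ at
which the likelihood is nearly constant on the ball.  We use
B$_\beta$ to show that the other parameters contribute little error,
and the cap $T$ to show that they contribute little cost.

\begin{lemma}\label{l:bias}
  Assume A$_\beta$, and B$_\beta$ at $s^*$, and let $M$ and $T$ be as in
  theorem~\ref{t:rate}.  Then, for small $\delta$,
  \begin{equation*}
    \bigl\|\alpha/\kappa-L(s^*)\bigr\|_w\le C\delta^\beta,
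  \end{equation*}
  and the expected cost of one proposal is at most $C$.  The constant
  $C$ depends only on $q$, $\beta$, $M$, $K$, $\mu(w)$ and the H\"older
  constant in A$_\beta$ on a fixed ball around~$s^*$.
\end{lemma}

\begin{proof}
  We omit $t$ and abbreviate $L(s^*)$ to $L$.  Averaging Taylor's
  formula in $\CE$ over a ball gives Pizzetti's expansion
  \begin{equation}\label{eq:Pizzetti}
    \bar L(r)=L+\sum_{j=1}^Jc_jr^{2j}\Delta^jL+R(r),\qquad
    \|R(r)\|_w\le Cr^\beta,
  \end{equation}
  where $1/c_j=2^jj!\,(q+2)(q+4)\cdots(q+2j)\ge1$.  Put
  $R=\max_k|R(r_k)|$, $z_j=\delta^{2j}V_j$ and
  \begin{equation*}
    W=R+\sum_{j=1}^Jz_j\min(1,z_j/L)^{M/j-1},
  \end{equation*}
  where the minimum is $1$ if $L=0$.  Note that $J<M$.  Where $V_j>0$,
  consideration of the first non-zero term on the right shows that
  \begin{equation*}
    \min(1,z_j/L)^{M/j-1}
    \le\sum_{l=0}^\infty4^{-(M-j)(l-1)}\,
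       1_{\{L\le(2^l\delta)^{2j}V_j\}} .
  \end{equation*}
  By B$_\beta$, the $j$th term of the sum defining $W$ therefore has norm
  at most $K4^{M-j}\delta^\beta\sum_{l\ge0}2^{l(\beta-2M)}$.  The series
  converges because $2M>\beta$, and so
  \begin{equation}\label{eq:W}
    \|W\|_w\le C\delta^\beta .
  \end{equation}

  Let $X=R+\sum_jz_j$, so that $|\bar L(r_k)-L|\le X$ for all~$k$.  Call
  $t$ \emph{good} if $L>0$ and $X\le L/2$, and \emph{bad} otherwise.  For
  bad $t$ we have $L\le2X$.  The largest of the $J+1$ terms of $X$ is then
  at least $X/(J+1)\ge L/(2J+2)$, which implies $X\le CW$.  Hence
  \begin{equation}\label{eq:bad}
    \kappa L\le C\delta^qW
    \quad\text{and}\quad
    \alpha\le P(a_0)\le C\delta^qW
    \qquad\text{for bad $t$.}
  \end{equation}

  Now let $t$ be good, and put $\gamma=\max_j(z_j/L)^{1/j}\le1$.  Then
  $R+L\gamma^M\le W$.  With $x_k=(r_k/\delta)^2$,
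  equation~\eqref{eq:Pizzetti} reads
  \begin{equation*}
    \bar L(r_k)/L=1+G(x_k)+R(r_k)/L,
  \end{equation*}
  where $G$ is a polynomial without constant term whose coefficient of
  $x^j$ has modulus at most~$\gamma^j$, and $|G(x_k)|+R/L\le1/2$.
  Therefore
  \begin{equation*}
    \log\frac{\bar L(r_k)}L
    =\sum_{i=1}^{M-1}\frac{(-1)^{i+1}}i\,G(x_k)^i+\CO(\gamma^M+R/L).
  \end{equation*}
  The sum is a polynomial in $x_k$ without constant term.  Its
  coefficient of $x_k^l$ does not depend on $k$ and is $\CO(\gamma^l)$.
  In the alternating sum~$\Theta$ the terms with $l<M$ cancel,
  by~\eqref{eq:radii}, and the others are $\CO(\gamma^M)$.  Thus
  $|\Theta|\le CW/L$.  Since $\bar L(r_k)/L\in[1/2,3/2]$ we also have
  $|\Theta|\le2M$, and~\eqref{eq:Theta} gives
  $|\alpha_\infty-\kappa L|\le C\delta^qW$.  Moreover
  $P(a_0)/P(b_j)\le C$ for good~$t$, so the effect of a finite cap is
  \begin{equation*}
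    0\le\alpha_\infty-\alpha
    \le P(a_0)\sum_{j=1}^{M-1}e^{-TP(b_j)}
    \le\sum_{j=1}^{M-1}\frac{P(a_0)}{TP(b_j)}
    \le C\delta^{q+\beta}.
  \end{equation*}
  Together with~\eqref{eq:bad} this shows
  $|\alpha/\kappa-L|\le C(W+\delta^\beta)$ for almost all~$t$, and the
  first claim follows from~\eqref{eq:W}.

  Given $t$, the expected cost of a proposal is at most
  \begin{equation*}
    1+P(a_0)\sum_{j=1}^{M-1}\min\bigl(T,1/P(b_j)\bigr),
  \end{equation*}
  where the second term is absent if $P(a_0)=0$.  For $M=2$ this is at
  most~$2$ for any $T$, because $a_0<b_1$.  In general it is bounded for
  good~$t$.  For bad $t$ it is at most
  $1+C\delta^qWT\le1+C\delta^{-\beta}W$, by~\eqref{eq:bad}.  Integrating
  over $t$ and using~\eqref{eq:W} proves the second claim.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:rate}]
  The function $\varphi_{h^2}$ is integrable.  By the Lebesgue
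  differentiation theorem, $f_S$-almost every $s^*$ therefore satisfies
  \begin{equation}\label{eq:Lebesgue}
    f_S(s^*)>0\qquad\text{and}\qquad
    \int_{\|s-s^*\|\le\delta}\varphi_{h^2}(s)\,ds=\CO(\delta^q).
  \end{equation}
  Fix such an $s^*\in U$ at which B$_\beta$ holds.  Lemma~\ref{l:bias}
  gives $\mu(\alpha)=\kappa\bigl(f_S(s^*)+\CO(\delta^\beta)\bigr)$ and
  hence
  \begin{equation*}
    \Bigl\|\frac{\alpha}{\mu(\alpha)}-\frac{L(s^*)}{f_S(s^*)}\Bigr\|_w
    =\CO(\delta^\beta).
  \end{equation*}
  The left-hand side bounds both $\dTV(\mu_\delta,\mu_*)$ and
  $|\bias(Y_n)|$.  The expected number of proposals is
  $n/\mu(\alpha)\asymp n\delta^{-q}$, and each has expected cost between
  $1$ and~$C$.  Wald's identity now completes the proof of the first
  statement.

  Since $\alpha(t)\le P_t(\delta)$, condition~\eqref{eq:Lebesgue} shows
  that $\mu_\delta(h^2)$ stays bounded.  Thus
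  \begin{equation}\label{eq:MSE}
    \MSE(Y_n)=\Var(Y_n)+\bias(Y_n)^2=\CO(n^{-1}+\delta^{2\beta}).
  \end{equation}
  For $\delta_n\asymp n^{-1/(2\beta)}$ this is $\CO(n^{-1})$, while the
  expected cost is of exact order $n^{(q+2\beta)/(2\beta)}$.  This is the
  second statement.

  On $\CM_\beta$ we have $f_S=1$, $1/2\le L\le3/2$ and uniform bounds on
  the derivatives.  Hence B$_\beta$ and~\eqref{eq:Lebesgue} hold at every
  $s^*\in Q$, and none of the constants depends on the model.
\end{proof}

In the analytic case all parameters are good, but we have to keep track
of the dependence on~$M$.

\begin{proof}[Proof of theorem~\ref{t:analytic}]
  The value $\bar L_t(r)$ is the average of $L_t(s^*+rx)$ over $x$ in the
  real unit ball.  Hence $\bar L_t(r)/L_t(s^*)$ extends to an even
  holomorphic function on $|r|<\rho$ with values within $1/2$ of~$1$.  Its
  logarithm $\Lambda_t$ has modulus less than~$1$, and Cauchy's estimates
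  give
  \begin{equation*}
    \Lambda_t(r)=\sum_{l\ge1}\lambda_l(t)r^{2l},\qquad
    |\lambda_l(t)|\le\rho^{-2l}.
  \end{equation*}
  By lemma~\ref{l:radii} and $r_k\le\rho/2$ we get
  $|\Theta(t)|\le2M\sum_{l\ge M}4^{-l}\le3M4^{-M}$.  After normalisation
  this is the bound on $d\mu_\delta/d\mu_*$.  It also shows
  $\mu(\alpha)\ge e^{-1}\kappa f_S(s^*)$.

  Given $t$, the expected number of simulations which one proposal spends
  in round~$j$ of step~2 is
  \begin{equation}\label{eq:round}
    \frac{P_t(a_0)}{P_t(b_j)}\prod_{i=1}^{j-1}\frac{P_t(a_i)}{P_t(b_i)}
    =\Bigl(\frac{a_0}{b_j}\prod_{i=1}^{j-1}\frac{a_i}{b_i}\Bigr)^q\,
     \frac{\bar L_t(a_0)}{\bar L_t(b_j)}\,
     \exp\sum_{i=1}^{j-1}\bigl(\Lambda_t(a_i)-\Lambda_t(b_i)\bigr).
  \end{equation}
  The middle factor is at most $3$.  On $[0,\delta]$ we have
  $|\Lambda_t'|\le\delta^{-1}\sum_l2l4^{-l}<\delta^{-1}$, and
  $b_i-a_i\le\pi\delta/(2M)$, so the last factor is at most $e^{\pi/2}$.
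  For the first factor, note that $b_i/a_i\le2l_i/(2l_i-1)$ because
  $\sin x/x$ decreases on $(0,\pi/2]$.  Each value of $l_i$ occurs at most
  twice, and $(2l/(2l-1))^2\le l/(l-1)$ for $l\ge2$.
  Using~\eqref{eq:radii} and $\sin x\ge2x/\pi$ we obtain
  \begin{equation*}
    a_0\prod_{i=1}^{j-1}\frac{a_i}{b_i}
    =\frac\delta M\prod_{i=j}^{M-1}\frac{b_i}{a_i}
    \le\frac\delta M\prod_{l=1}^{l_j}\Bigl(\frac{2l}{2l-1}\Bigr)^2
    \le\frac{4l_j\delta}M\le2b_j .
  \end{equation*}
  So~\eqref{eq:round} is at most $15\cdot2^q$, and a proposal has expected
  cost at most $15\cdot2^qM$.  Multiplying by $n/\mu(\alpha)$ gives the
  bound on the cost.

  Finally, $L_t(s^*)\le2/(\omega\rho^q)$ because $L_t$ is a probability
  density, so $\mu_*(h^2)<\infty$.  Hence
  $\MSE(Y_n)=\CO(n^{-1}+M^216^{-M})$, which is $\CO(n^{-1})$ for
  $M=\lceil\log n\rceil$.  The last claim follows from
  $n\le N\le Cn\lceil\log n\rceil^{q+1}$.
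\end{proof}

It remains to prove the lower bounds.  Let $\PP_0$ be the law of the
record of a sequential method in the uniform model.  In any
model~\eqref{eq:model}, the law of the record has density
\begin{equation}\label{eq:density}
  \prod_{i=1}^\tau L_{t_i}(S_i)
\end{equation}
with respect to $\PP_0$, as one sees on each event $\{\tau=m\}$.

\begin{lemma}\label{l:two-point}
  Let $\PP$ and $\PP'$ be the laws of the record in two
  models~\eqref{eq:model} with the same $\psi$ and with functions $u$
  and~$u'$.  If the expected cost under $\PP$ is at most $N$, then
  \begin{equation*}
    \dTV(\PP,\PP')^2\le N\int_Q(u-u')^2\,ds .
  \end{equation*}
  If the right-hand side is at most $1/4$, and the two posterior
  expectations are $y$ and $y'$, then $\MSE\ge(y-y')^2/8$ in at least one
  of the two models.
\end{lemma}

\begin{proof}
  For every $t$, the Kullback--Leibler divergence of $L_t$ from $L_t'$ is
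  at most $\int(L_t-L_t')^2/L_t'\le2\int(u-u')^2$.  By~\eqref{eq:density},
  the divergence of $\PP$ from $\PP'$ is the expectation of
  $\sum_i1_{\{\tau\ge i\}}\log\bigl(L_{t_i}(S_i)/L'_{t_i}(S_i)\bigr)$.
  The logarithms are bounded, and $\{\tau\ge i\}$ and $t_i$ are determined
  before step~$i$.  Conditioning term by term bounds the expectation by
  $2N\int(u-u')^2$, and Pinsker's inequality gives the first claim.  Any
  output $Y$ satisfies $(Y-y)^2+(Y-y')^2\ge(y-y')^2/2$.  Integrating this
  against $\min(\PP,\PP')$, which has mass at least $1/2$, gives the
  second claim.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:optimal}]
  Let $A=\{h>\mu(h)\}$ and $\psi=1_A-\mu(A)$.  Then $0<\mu(A)<1$,
  $\mu(\psi)=0$ and $\mu(\psi h)>0$.  In the model~\eqref{eq:model} we
  have
  \begin{equation*}
    y=\mu(h)+\mu(\psi h)\,u(s^*),\qquad
    \mu_*(A)=\mu(A)+\mu(A)\bigl(1-\mu(A)\bigr)u(s^*).
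  \end{equation*}
  Choose a smooth function $\chi$ supported in the unit ball, with
  $\int\chi=0$ and $\chi(0)>0$, and put
  $u_r(s)=r^\beta\chi((s-s^*)/r)$.  After multiplying $\chi$ by a small
  constant we have $\|u_r\|_{C^\beta}\le1/2$ and
  $\int u_r^2\le r^{q+2\beta}/4$ for all small~$r$.  We compare $u=0$ with
  $u'=u_r$.  For $r=N^{-1/(q+2\beta)}$, lemma~\ref{l:two-point} gives the
  first statement.  For the second, choose $r\asymp\eps^{1/\beta}$ so that
  the two values of $\mu_*(A)$ differ by~$3\eps$.  The two laws of the
  output then differ by at least $\eps$ in total variation.  The lemma
  gives $\eps^2\le\E(\tau)\,r^{q+2\beta}/4$, and so
  $\E(\tau)\ge c\eps^{-q/\beta}$.

  For the third statement we use instead
  \begin{equation*}
    \chi(x)=c_0\bigl(x_1-\tfrac12\bigr)
       \prod_{i=1}^q\exp\Bigl(-\frac1{x_i(1-x_i)}\Bigr)\quad(x\in Q),
  \end{equation*}
  extended by zero.  This function is smooth, has integral zero and is
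  non-zero almost everywhere in~$Q$.  Choose $N_1<N_2<\cdots$ with
  $\eta_{N_k}\le2^{-5k}$, let $m_k=\lceil N_k^{1/(q+2\beta)}\rceil$, and
  put
  \begin{equation*}
    u(s)=\sum_{k=1}^\infty2^{-k}m_k^{-\beta}
       \sum_{z\in\{0,\dots,m_k-1\}^q}\zeta_{k,z}\,\chi(m_ks-z),
  \end{equation*}
  where the $\zeta_{k,z}$ are independent fair signs.  For each $k$ the
  terms of the inner sum live on disjoint cubes.  Hence, for small $c_0$,
  we have $|\chi|\le1/2$ and $\|u\|_{C^\beta}\le1/2$ for all choices of the
  signs.

  Let $z_k=\lfloor m_ks^*\rfloor$, taken componentwise.  The set of
  $s^*\in Q$ with $|\chi(m_ks^*-z_k)|<2^{-k}$ has the same measure as
  $\{x\in Q:|\chi(x)|<2^{-k}\}$, and this tends to zero.  So for almost
  every $s^*$ the set $\mathcal K$ of those $k$ with
  $|\chi(m_ks^*-z_k)|\ge2^{-k}$ is infinite.  Fix such an $s^*$ and let
  $k\in\mathcal K$.  Let $\Phi_k$ be the map which reverses the single
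  sign $\zeta_{k,z_k}$.  It changes $y$ by at least
  $2\cdot4^{-k}m_k^{-\beta}\mu(\psi h)$, and it changes $u$ by a function
  whose square has integral at most $4^{-k}m_k^{-q-2\beta}\le1/(4N_k)$.  By
  lemma~\ref{l:two-point} there is a $c_1>0$, independent of~$k$, such that
  the event
  \begin{equation*}
    A_k=\bigl\{\zeta:\MSE_{N_k}(s^*)\ge
       c_12^{-4k}N_k^{-2\beta/(q+2\beta)}\bigr\}
  \end{equation*}
  contains at least one of $\zeta$ and $\Phi_k\zeta$, for every~$\zeta$.

  Let $D$ be the event that no $A_k$ with $k\in\mathcal K$ and $k\ge k_0$
  occurs.  Then $D$ and $\Phi_kD$ are disjoint for all such $k$, so their
  symmetric difference has probability $2\PP(D)$.  On the other hand, this
  probability tends to zero as $k\to\infty$, since $D$ can be approximated
  by events which depend on finitely many signs.  Hence $\PP(D)=0$ for
  every~$k_0$, and almost surely infinitely many $A_k$ occur.  On $A_k$ the
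  ratio in the statement is at least $c_12^k$ for $N=N_k$.  By Fubini's
  theorem, almost every choice of the signs gives a model with the
  required property.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:barrier}]
  Partition $\R^p$ into cubes of side $\eta$, and let $\sigma$ be given by
  independent fair signs on these cubes.  We average over $\sigma$ and let
  $\eta\downarrow0$, with $N$ and the method fixed.  Since $\mu$ has a
  density, $\E(\mu(\sigma)^2)$ tends to zero, being at most the largest
  prior mass of a cube.  As
  \begin{equation*}
    \mu_*(\sigma)=\frac{\mu(\sigma)+u(s^*)}{1+\mu(\sigma)u(s^*)},
  \end{equation*}
  we have $|\mu_*(\sigma)-u(s^*)|\le2|\mu(\sigma)|$.  It is therefore enough
  to study the bounded random variable $Z=\hat\mu(\sigma)-u(s^*)$.

  Let $D$ be the event that $t_1,\dots,t_\tau$ lie in different cubes.  By
  assumption $\PP_0(D)\to1$.  On $D$, the density
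  $\prod_i(1+\sigma(t_i)u(S_i))$ from~\eqref{eq:density} has average $1$
  over~$\sigma$.  So the averaged law of the record agrees with $\PP_0$
  on~$D$.  Given a record in $D$, the signs are independent, with mean
  $u(S_i)$ on the cube containing $t_i$ and mean zero on all other cubes.
  If $m_i$ is the mass which $\hat\mu$ gives to the cube containing~$t_i$,
  then on $D$
  \begin{align*}
    \E(Z\mid\text{record})
    &=\frac1{2q}\Bigl(\sum_im_i\|S_i-s^*\|^2
        +\Bigl(1-\sum_im_i\Bigr)v\Bigr)\ge0,\\
    \Var(Z\mid\text{record})&\ge\frac34\sum_im_i^2 .
  \end{align*}
  Let $r\le\sqrt v$, and let $H$ be the number of $i\le\tau$ with
  $\|S_i-s^*\|\le r$.  If the corresponding masses $m_i$ add up to less
  than $1/2$, the conditional mean is at least $r^2/(4q)$.  Otherwise the
  conditional variance is at least $3/(16H)$, by the Cauchy--Schwarz
  inequality.  Under $\PP_0$, Wald's identity shows that $H$ has mean at
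  most $\omega r^qN$.

  Take $r=\sqrt v\,N^{-1/(q+4)}$.  Then $\PP_0(H\le2\omega r^qN)\ge1/2$ and
  thus
  \begin{equation*}
    \liminf_{\eta\downarrow0}\E(Z^2)
    \ge\frac12\min\Bigl(\frac{r^4}{16q^2},\frac3{32\,\omega r^qN}\Bigr)
    \ge c'N^{-4/(q+4)} .
  \end{equation*}
  Next take $r=c_0N^{-1/q}$ with $c_0\le\sqrt v$ and $\omega c_0^q\le1/2$.
  Then $\PP_0(H=0)\ge1/2$, so
  $\liminf_{\eta\downarrow0}\E(Z)\ge r^2/(8q)$.  In each case we choose
  $\eta$ small and then a function $\sigma$ for which the error is at least
  its average.  Since $|\nu(\sigma)-\nu'(\sigma)|\le2\dTV(\nu,\nu')$, this
  proves both inequalities.
\end{proof}


\section{Fixed Number of Simulations}
\label{S:fixed}

The cost of algorithm~\ref{alg:ABC} is random, and a single proposal can
be expensive.  Here we show that the rate is unchanged under a hard
limit $N$ on the number of simulations.  Let $\hat Y_N=Y_n$ if the
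algorithm finishes within $N$ simulations.  Otherwise we stop it and let
$\hat Y_N$ be a fixed constant~$\hat c$.

\begin{corollary}\label{c:fixed}
  Let the assumptions and the point $s^*$ be as in theorem~\ref{t:rate}.
  Put $\delta=N^{-1/(q+2\beta)}$, $T=\lceil\delta^{-q-\beta}\rceil$ and
  $n=\lfloor c\,\delta^{-2\beta}\rfloor$, where $c>0$ is a sufficiently
  small constant.  Then
  $\MSE(\hat Y_N)=\CO\bigl(N^{-2\beta/(q+2\beta)}\bigr)$.
\end{corollary}

\begin{proof}
  We have $\MSE(\hat Y_N)\le\MSE(Y_n)+(\hat c-y)^2\,\PP(\cost(Y_n)>N)$.
  By~\eqref{eq:MSE} it suffices to show that the probability is
  $\CO(\delta^{2\beta})$.  Let $C$ be the constant from lemma~\ref{l:bias}
  and consider the first $m=\lfloor N/(2C)\rfloor$ of an infinite sequence
  of proposals.  The cost $Z$ of one proposal is at most $MT$, so
  $\E(e^{Z/(MT)})\le1+(e-1)C/(MT)$ by convexity.  By Markov's inequality,
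  the $m$ proposals together cost more than $N$ with probability at most
  \begin{equation*}
    \exp\Bigl(\frac{(e-1)Cm-N}{MT}\Bigr)\le\exp\Bigl(-\frac N{8MT}\Bigr),
  \end{equation*}
  which is $\CO(\delta^{2\beta})$ because $N/T\asymp\delta^{-\beta}$.  The
  number of acceptances among them is binomial with mean
  $m\mu(\alpha)\asymp\delta^{-2\beta}$, and for small $c$ this mean is at
  least~$2n$.  By Chebyshev's inequality, fewer than $n$ are accepted with
  probability at most $4/(m\mu(\alpha))=\CO(\delta^{2\beta})$.  Outside
  these two events the algorithm finishes in time.
\end{proof}


\section{An Example}
\label{S:example}

To indicate the size of the constants, we compute the leading term of the
bias for the test problem of \citet{BVW15}.  There $\theta$ is standard
normal, $S$ consists of two independent $\mathcal N(\theta,1)$
observations, $s^*=(1,1)$ and $h=1_{[-1/2,1/2]}$.  The posterior is
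$\mathcal N(2/3,1/3)$.  All derivatives of the likelihood are bounded and
the ratios $\Delta^jL/L$ are polynomials in~$t$, so A$_\beta$ and
B$_\beta$ hold for every~$\beta$.  By theorem~\ref{t:rate}, any exponent
greater than $-1$ can be reached, while basic ABC has exponent~$-2/3$.

With $g(t)=2(1-t)^2$, expansion~\eqref{eq:Pizzetti} becomes
\begin{equation*}
  \frac{\bar L_t(r)}{L_t(s^*)}
  =1+\frac{g-2}8\,r^2+\frac{g^2-8g+8}{192}\,r^4+\CO(r^6).
\end{equation*}
For $M=2$ and $T=\infty$ this gives
\begin{equation*}
  \alpha(t)=\frac{P_t(\delta/\sqrt2)^2}{P_t(\delta)}
  =\pi\Bigl(\frac\delta2\Bigr)^2L_t(s^*)
    \Bigl(1+\frac{g^2+4g-4}{768}\,\delta^4+\CO(\delta^6)\Bigr).
\end{equation*}
For $r,\delta\le1$ the constants in the remainders are at most
$Ce^{C|t|}$, so both expansions can be integrated against the posterior.
To leading order, basic ABC with tolerance $r$ and the rule $M=2$ with
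$\delta=2r$ accept the same fraction of proposals.  Their biases are
compared in the following table, where the covariances are Gaussian
integrals with respect to~$\mu_*$.
\begin{center}
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l|c|c}
    Method & Leading term of the bias & Mean cost per proposal\\ \hline
    $M=1$, $\delta=r$
      & $\frac18\Cov(h,g)\,r^2\approx0.032\,r^2$ & $1$\\
    $M=2$, $\delta=2r$
      & $\frac1{48}\Cov(h,g^2+4g)\,r^4\approx0.031\,r^4$ & at most $2$
  \end{tabular}
\end{center}
The first row agrees with the constant $0.0323$ reported by
\citet{BVW15}.


\section{Discussion}
\label{S:discussion}

Theorem~\ref{t:rate} suggests how to scale up a pilot run.  To reduce the
bound on the root mean squared error by a factor~$\lambda$, one multiplies
$n$ by $\lambda^2$ and divides $\delta$ by~$\lambda^{1/\beta}$.  The
expected cost then grows by $\lambda^{2+q/\beta}$, compared with
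$\lambda^{2+q/2}$ for basic ABC.  The rule with $M=2$ needs no cap and has
no tuning parameter other than~$\delta$.

The results have the following limitations.
\begin{itemize}
\item The tolerance and the cap are chosen using~$\beta$.  We have not
  studied data-driven choices, and the constants may be large when $q$ is
  large.
\item For $\beta>3$, assumption B$_\beta$ is a real restriction.  We do not
  know whether another sampler attains cost $\CO(\eps^{-q/\beta})$ for
  almost every $s^*$ without it.
\item The lower bounds treat the simulator as a black box.  They do not
  apply to methods which control its internal random numbers.
\item The models in theorem~\ref{t:barrier} are rough in~$\theta$.  If the
  likelihood is also known to be smooth in~$\theta$, simulations at nearby
  parameters can partly replace repeated ones.  Algorithm~\ref{alg:ABC}
  needs no such knowledge, and its rates do not depend on the dimension
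  of~$\theta$.
\end{itemize}


\end{document}
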